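# An exact area law for the damping of dipole oscillations along the BEC-BCS crossover in disordered potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact sum rule for the dipole oscillation of a harmonically trapped gas in a random potential. At second order in the disorder strength, the damping coefficient integrated over the release amplitude is fixed by the static density response, and the frequency shift integrates to zero. This holds for any interaction strength, temperature and particle number, without a mean-field or local-density approximation. For large clouds in planar speckle we obtain optimal bounds, which fix the mean damping over a finite range of amplitudes to within a factor of 1.5 from equilibrium data. The sum rule implies that, in smooth disorder at zero temperature, the damping cannot be symmetric about unitarity at all amplitudes. For the experiment of Nagler *et al.*, estimates without free parameters reproduce the magnitude of the damping, which earlier models missed by more than a factor of ten.

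## I. Introduction

The center of mass of a gas in a harmonic trap oscillates without loss, whatever the interactions [1,2]. A random potential couples this mode to the internal motion. Its damping has therefore become a standard probe of transport in disordered quantum gases [3,4].

Nagler *et al.* [5] applied this probe to $^6$Li along the BEC-BCS crossover. They found a damping roughly quadratic in the disorder strength, and more than ten times larger than in their simulations. It appeared to depend only on the modulus of $(k_Fa)^{-1}$, although different excitations are expected on the two sides of the resonance. They also reported a frequency shift of order one percent, and left a quantitative description open.

Existing calculations start from a model of the excitations. They cover condensates [6–8], ideal fermions [9], and the drag on moving obstacles [10–13]. The closest work is that of Wu and Zaremba [14,15], who expressed the second-order force through the dynamic density response and evaluated it in Bogoliubov theory. In the crossover, this dynamic response is not known in a controlled approximation.

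Here we show that the area under the damping curve does not depend on the dynamics at all. For a gas of total mass $M$, released at distance $A$ along the $y$ axis of a trap with frequency $\Omega$, the second-order damping coefficient obeys

$$
\boxed{\;\int_0^\infty\gamma(A)\,dA=\frac1{M\Omega}\int C(d\mathbf k)\,|k_y|\,\chi_{\mathbf k}\;}\tag{1}
$$

where $C$ is the disorder spectrum and $\chi_{\mathbf k}$ is the static susceptibility of the clean trapped gas. At fixed $\chi_{\mathbf k}$, superfluidity, pair breaking and collisions can only move damping from one amplitude to another.

For uniform motion through a bulk fluid, the analogous identity is just the compressibility sum rule [16], and moment methods are familiar from stopping-power theory [17]. That an exact identity survives acceleration, confinement, finite size and arbitrary memory is, to our knowledge, new. So are the bounds we derive from it.

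## II. Model and observables

We consider $N$ atoms of mass $m$, with $M=Nm$, in a trap centered at $y=B$:

$$
H(B)=\sum_i\Big[\frac{\mathbf p_i^2}{2m}+U(x_i,z_i)+\frac{m\Omega^2}{2}(y_i-B)^2+V(\mathbf r_i)\Big]+H_{\rm int}.\tag{2}
$$

The interaction depends only on relative coordinates and respects time reversal. The potential $V$ is smooth and statistically homogeneous, with covariance $\int C(d\mathbf k)\,e^{i\mathbf k\cdot\mathbf r}$. It need not be Gaussian distributed. In applications we use planar speckle with covariance $\bar V^2e^{-(x^2+y^2)/\sigma^2}$, for which

$$
\int C(d\mathbf k)\,k=\frac\pi2\int C(d\mathbf k)\,|k_y|=\frac{\sqrt\pi\,\bar V^2}{\sigma}.\tag{3}
$$

The gas starts in a thermal state, or a nondegenerate ground state, of $H(A)$. It then evolves with $H(0)$. Let $Y(t)$ be its disorder-averaged center of mass. We read the damping and the frequency shift from the first swing:

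$$
\gamma(A)=\frac\Omega\pi\Big[1+\frac{Y(\pi/\Omega)}{A}\Big],\qquad
\delta\omega(A)=\frac{\dot Y(\pi/\Omega)}{\pi A}.\tag{4}
$$

For a weakly damped oscillation $e^{-\gamma t}\cos[(\Omega+\delta\omega)t+\phi]$ starting at rest, these are the usual parameters to leading order.

Let $|j\rangle$, $E_j$ and $p_j$ be the eigenstates, energies and thermal weights of the clean trapped gas. Let $\delta n_{\mathbf k}$ be the fluctuation of $\sum_ie^{i\mathbf k\cdot\mathbf r_i}$. We define

$$
\nu_{\mathbf k}(\omega)=\sum_{j,l}|\langle l|\delta n_{\mathbf k}|j\rangle|^2\,\frac{p_j-p_l}{E_l-E_j}\,\delta\Big(\omega-\frac{E_l-E_j}{\hbar}\Big),\tag{5}
$$

where the ratio means $p_j/k_BT$ for equal energies. This distribution is nonnegative and, by time reversal, even in $\omega$. It gives the dynamic response through $\operatorname{Im}\chi(\mathbf k,\omega)=\pi\omega\nu_{\mathbf k}(\omega)$. Its total weight is the isothermal susceptibility, and its second moment is given by the $f$-sum rule [16]:

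$$
\int\nu_{\mathbf k}\,d\omega=\chi_{\mathbf k},\qquad\int\omega^2\nu_{\mathbf k}\,d\omega=\frac{Nk^2}{m}.\tag{6}
$$

## III. Exact calculation for the trapped gas

By statistical homogeneity, the averaged free energy of $H(B)$ does not depend on $B$ [18]. Differentiating with respect to $B$ gives $Y(0)=A$. Ehrenfest's theorem gives $M(\ddot Y+\Omega^2Y)=F$, where $F$ is the averaged disorder force. Solving with $\dot Y(0)=0$, we obtain

$$
\gamma=\frac1{\pi MA}\int_0^{\pi/\Omega}\!F\sin\Omega t\,dt,\qquad
\delta\omega=-\frac1{\pi MA}\int_0^{\pi/\Omega}\!F\cos\Omega t\,dt.\tag{7}
$$

We compute $F$ with the extended harmonic potential theorem of Wu and Zaremba [14,15]. It states that a displacement along the clean trajectory $s(t)=A\cos\Omega t$ maps the problem exactly onto a gas in a fixed trap, perturbed by $W_s=\sum_iV(\mathbf r_i+s\,\mathbf e_y)$. The gas starts in equilibrium with $W_A$, and the force operator is $O=-\partial_sW_s$.

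In terms of Kubo's canonical correlation $(\,\cdot\,;\,\cdot\,)$ [19], the first-order response is

$$
\langle O\rangle_t=\langle O\rangle_{\rm clean}-(O;W_{s(t)})+\int_0^t\big(O(t-t');\partial_sW_{s(t')}\big)\,\dot s(t')\,dt'.
$$

The first term averages to zero over the disorder. The second equals $\frac12\partial_s(W_s;W_s)$, whose average vanishes by homogeneity. With $\Phi_{\mathbf k}(\tau)=\int\nu_{\mathbf k}\cos\omega\tau\,d\omega$, the third gives the complete second-order force,

$$
F(t)=-\int C(d\mathbf k)\,k_y^2\int_0^t\Phi_{\mathbf k}(t-t')\cos\{k_y[s(t)-s(t')]\}\,\dot s(t')\,dt'.\tag{8}
$$

This is the force of Ref. [14] written at arbitrary temperature, with the initial correlations between gas and disorder retained.

The essential step is that $s(t)$ is monotonic during the first swing. We can therefore use $q=\cos\Omega t$ as the variable, with $t_q=\Omega^{-1}\arccos q$:

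$$
\frac{F(t_q)}{A}=\int C(d\mathbf k)\,k_y^2\int_q^1dq'\,\Phi_{\mathbf k}(t_q-t_{q'})\cos[k_yA(q'-q)].\tag{9}
$$

The amplitude now appears only as a Fourier variable. By Eq. (7), $\pi M\Omega\gamma$ is the integral of Eq. (9) over $-1<q<1$. The integrand is symmetric in $q$ and $q'$, so the triangle $q<q'$ contributes half of the full square. Since $\nu_{\mathbf k}$ is even,

$$
\gamma(A)=\frac2{M\Omega}\int C(d\mathbf k)\,k_y^2\int d\omega\,\nu_{\mathbf k}(\omega)\,P_\omega(k_yA),\tag{10}
$$

where

$$
P_\omega(b)=\frac1{4\pi}\Big|\int f_\omega(q)e^{ibq}dq\Big|^2,\qquad
f_\omega(q)=\begin{cases}e^{i\omega t_q},&|q|\le1,\\0,&|q|>1.\end{cases}
$$

Because $\int|f_\omega|^2dq=2$, Plancherel's theorem gives $\int P_\omega(b)\,db=1$ for every $\omega$. Each excitation thus contributes an area that is independent of its frequency. Equation (10) is even in $A$ and its integrand is nonnegative, so we may integrate over $A$ first. Together with Eq. (6), this proves Eq. (1).

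The area cannot be hidden at arbitrarily large amplitudes. Take the test function $\psi=(1-q^2)f_\omega$, for which

$$
\int f_\omega^*\psi\,dq=\frac43,\qquad\int|\psi|^2dq=\frac{16}{15},\qquad\int|\psi'|^2dq=\frac43\Big(2+\frac{\omega^2}{\Omega^2}\Big).
$$

The Cauchy–Schwarz inequality in Fourier space, with weight $1+b^2/b_1^2$, gives

$$
\int\frac{P_\omega(b)\,db}{1+b^2/b_1^2}\ge\frac56\Big[1+\frac{5(2+\omega^2/\Omega^2)}{4b_1^2}\Big]^{-1}.
$$

The right side is convex in $\omega^2$. Jensen's inequality and Eq. (6) then yield, for every $A_1>0$,

$$
\int_0^\infty\!\frac{\gamma(A)\,dA}{1+A^2/A_1^2}\ge\frac5{6M\Omega}\int C(d\mathbf k)\,|k_y|\chi_{\mathbf k}\Big[1+\frac{5\,(2\Omega^2+Nk^2/m\chi_{\mathbf k})}{4k_y^2\Omega^2A_1^2}\Big]^{-1}.\tag{11}
$$

For the frequency shift, we multiply Eq. (9) by $e^{-\eta A}$ and integrate over $A>0$. The cosine becomes $\eta/[\eta^2+k_y^2(q'-q)^2]$, and only half of this peak lies in $q'>q$. As $\eta\to0$, the result tends to $\frac\pi2\int C(d\mathbf k)|k_y|\chi_{\mathbf k}$ for every $q<1$. It is bounded by the same constant, because $|\Phi_{\mathbf k}|\le\chi_{\mathbf k}$. The limit does not depend on time, so dominated convergence in Eq. (7) gives

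$$
\lim_{\eta\to0^+}\int_0^\infty e^{-\eta A}\,\delta\omega(A)\,dA=0.\tag{12}
$$

A nonzero second-order shift must therefore change sign, although possibly only at a very large amplitude. Equations (1), (11) and (12) involve no approximation beyond the expansion in $V$.

## IV. Calculation for large clouds

We now let all trap frequencies tend to zero at fixed chemical potential $\mu$, temperature and peak velocity $v=\Omega A$. Here we use the local-density approximation, in which $\nu_{\mathbf k}$ is the integral of the bulk response over the cloud. We assume an isotropic fluid with no elastic line at $\omega=0$.

The characteristic function of $\Omega b$ under $P_\omega$ is

$$
\frac12\int f_\omega(q)f_\omega^*(q+\Omega\tau)\,dq\;\longrightarrow\;\frac12\int_{-1}^1e^{i\omega\tau/\sqrt{1-q^2}}\,dq,
$$

and the convergence is uniform for bounded $\omega$. Putting $q=\cos\theta$, we find that Eq. (10) converges, as a distribution in $v$, to

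$$
\gamma(v)=\frac1M\int C(d\mathbf k)|k_y|\int d\omega\,\nu_{k}\int_0^{\pi/2}\!d\theta\,\sin\theta\;\delta\Big(v-\frac{|\omega|}{|k_y|\sin\theta}\Big).\tag{13}
$$

For isotropic planar disorder, we collect the excitations by phase velocity $u=|\omega|/k$. Define a constant $G$ and a normalized distribution $\rho$ by

$$
G\rho(u)=\frac1M\int C(d\mathbf k)\,k\int d\omega\,\nu_k(\omega)\,\delta(u-|\omega|/k).
$$

By Eq. (6), both $G$ and $c^2=\int u^2\rho\,du$ are equilibrium quantities:

$$
\frac1{mc^2}=\frac{\int C(d\mathbf k)\,k\chi_k}{N\int C(d\mathbf k)\,k},\qquad G=\frac{\int C(d\mathbf k)\,k}{m^2c^2}.\tag{14}
$$

Write $k_y=k\cos\varphi$ and $\zeta=|\cos\varphi|\sin\theta$. For uniformly distributed angles, $\zeta$ has the density

$$
\frac4{\pi^2}\int_\zeta^1\frac{dw}{\sqrt{(1-w^2)(w^2-\zeta^2)}}=\frac4{\pi^2}K(1-\zeta^2).
$$

Here and below, $K$ and $E$ are the complete elliptic integrals as functions of the parameter. We will need the moments $\langle\zeta^2\rangle=1/4$, $\langle\zeta^3\rangle=16/(9\pi^2)$ and $\langle\zeta^4\rangle=9/64$. Equation (13) becomes

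$$
\gamma(v)=\frac{\pi G}2\big\langle\zeta^2\rho(v\zeta)\big\rangle=\frac Gv\int_0^v\rho(u)\,h(u^2/v^2)\,du,\tag{15}
$$

with

$$
h(z)=\frac2\pi zK(1-z)=\frac2\pi\int_0^{\pi/2}\frac{z\,d\alpha}{\sqrt{\cos^2\alpha+z\sin^2\alpha}}.
$$

The last integrand is increasing and concave in $z$, so $h(\min\{z,1\})$ is concave. Extending the integral in Eq. (15) to all $u$ with this kernel and using Jensen's inequality gives

$$
\gamma(v)\le\frac Gv\,h\big(\min\{c^2/v^2,1\}\big).\tag{16}
$$

Integrating Eq. (15) over velocity gives $\int_0^v\gamma\,dv'=\frac{2G}\pi\int\rho(u)\,\Lambda(u^2/v^2)\,du$, where

$$
\Lambda(z)=\frac12\int_z^1K(1-z')\,dz'=E(1-z)-zK(1-z)
$$

for $z\le1$, and $\Lambda=0$ for $z>1$. This function decreases from $\Lambda(0)=1$ and has a nondecreasing derivative, so it is convex. Hence

$$
\frac{2G}\pi\,\Lambda(c^2/v^2)\le\int_0^v\gamma(v')\,dv'\le\frac{2G}\pi.\tag{17}
$$

These bounds are the best that follow from $G$ and $c$ alone. A single sound velocity, $\rho=\delta(u-c)$, attains the lower bound in Eq. (17), and it attains Eq. (16) for $v>c$. The remaining cases are approached by placing almost all weight at one velocity $u_0<c$, with the rest far enough out to restore the second moment. One takes $u_0\uparrow v$ for Eq. (16) and $u_0\to0$ for Eq. (17).

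The function $K(1-z)-\ln(4/\sqrt z)$ is bounded on $(0,1]$ and vanishes as $z\to0$. For large $v$, Eq. (15) therefore gives

$$
\gamma(v)\simeq\frac{2\int C(d\mathbf k)\,k}{\pi m^2v^3}\,\ln\frac{4v}{c_*},\qquad \ln c_*=\frac1{c^2}\int u^2\rho(u)\ln u\,du,\tag{18}
$$

provided the last integral converges. As in Bethe's stopping formula [20], interactions and temperature enter only inside the logarithm.

The frequency shift appears one order higher in $\Omega$. To obtain it, we further assume that the memory in Eq. (8) decays well within a period. We integrate by parts, use $\chi(k,\omega)=-\int_0^\infty\dot\Phi_ke^{i\omega\tau}d\tau$, and expand $s(t)-s(t-\tau)\simeq\dot s\tau-\ddot s\tau^2/2$. This gives

$$
F=-\int C(d\mathbf k)\,k_y\operatorname{Im}\chi(k,k_y\dot s)-\ddot s\,L''(\dot s),\qquad L(w)=\frac12\int C(d\mathbf k)\operatorname{Re}\chi(k,k_yw).
$$

The first term is symmetric about the middle of the swing and drops out of $\delta\omega$. After an integration by parts in $\theta=\Omega t$, the second gives

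$$
\frac{\delta\omega}\Omega=-\frac1{Mv}\frac d{dv}\big\langle L(v\sin\theta)\big\rangle_\theta.\tag{19}
$$

## V. Results

We first consider smooth disorder, with grains larger than the microscopic lengths of the gas but smaller than the cloud. Then $\chi_k=\kappa\equiv(\partial N/\partial\mu)_T$, and the area law reads

$$
\int_0^\infty\gamma\,dA=\frac{2\bar V^2}{\sqrt\pi\,\sigma M\Omega}\Big(\frac{\partial N}{\partial\mu}\Big)_T.\tag{20}
$$

If the trap is also harmonic along $x$, integrating $\partial n/\partial\mu$ over the $x$-$y$ plane, as in Ref. [21], gives $\kappa=2\pi n_{\rm col}/(m\Omega_x\Omega)$. Here $n_{\rm col}$ is the peak column density along $z$. One absorption image of the clean cloud thus fixes both the area and $c^2=N/(m\kappa)$.

Since $\Lambda(1/4)=0.672$, Eq. (17) brackets the mean damping for $0<v<2c$:

$$
0.67\,\frac{\bar V^2}{\sqrt\pi\,\sigma m^2c^3}\le\frac1{2c}\int_0^{2c}\gamma\,dv\le\frac{\bar V^2}{\sqrt\pi\,\sigma m^2c^3}.\tag{21}
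$$

This holds throughout the crossover, above and below the superfluid transition. With $c$ taken from Eq. (14), it also holds for fine-grained speckle.

**Dependence on the interaction.** At zero temperature near unitarity, Tan's relation [22] gives the energy as $E_0-\hbar^2\mathcal C/(4\pi ma)$. In a harmonic trap, $E_0=\frac34\sqrt{\xi}\,NE_F\propto N^{4/3}$, with $\xi\approx0.37$ [23]. The contact $\mathcal C\propto N^{7/6}$ is positive. Differentiating twice with respect to $N$ gives $1/\kappa$, and hence

$$
\kappa=\frac{3N}{\sqrt\xi\,E_F}\Big[1+\frac7{24\pi\sqrt\xi}\,\frac{\mathcal C}{Nk_F}\,\frac1{k_Fa}+\dots\Big].\tag{22}
$$

The area in Eq. (20) therefore increases strictly through the resonance. In this regime the damping cannot be even in $(k_Fa)^{-1}$ at all amplitudes, nor can it be smallest at unitarity at all amplitudes. The symmetry suggested in Ref. [5] is thus not a general law.

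**Dependence on the amplitude.** In a zero-temperature superfluid, smooth disorder excites only phonons at the local sound velocity. For $n\propto\mu^p$ this velocity is $u=c_0\sqrt{1-r^2}$, where $r$ is the scaled radius and $mc_0^2=\mu/p$. The weight is $(\partial n/\partial\mu)\,d^3r\propto(1-r^2)^{p-1}r^2dr$, so that $\rho\propto u^{2p-1}\sqrt{1-u^2/c_0^2}$.

At unitarity $p=3/2$, and $\rho=\frac{16u^2}{\pi c_0^3}\sqrt{1-u^2/c_0^2}$. Expanding the square root in Eq. (15) gives, for $v<c_0$,

$$
\gamma=\frac{27\sqrt\pi}8\,\frac{\bar V^2v^2}{\sigma m\mu c_0^3}\;{}_3F_2\Big(-\tfrac12,\tfrac52,\tfrac52;3,3;\frac{v^2}{c_0^2}\Big).\tag{23}
$$

There is no threshold velocity, because the edge of the cloud is always supersonic.

**Frequency shift.** When the response depends only on $\omega/k$, as it does here, one has $\operatorname{Re}\chi(k,kw)=\kappa X(w)$ with

$$
X(w)=1+w^2\,\mathrm P\!\!\int_0^\infty\frac{\rho(u)-\rho(0)}{u^2-w^2}\,du.
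$$

Suppose $\rho(u)-\rho(0)=O(u^2)$, and let $J=\int_0^\infty[\rho(u)-\rho(0)]\,u^{-2}du$. Equation (19) gives $\delta\omega(0)/\Omega=-\bar V^2\kappa J/(4M)$. Equation (15) gives $\int_0^\infty[\gamma(v)-\gamma(0)]\,v^{-2}dv=8GJ/(9\pi)$. Eliminating $J$ relates the two measured quantities:

$$
\frac{\delta\omega(0)}\Omega=-\frac{9\sqrt\pi\,\sigma}{32}\int_0^\infty\frac{\gamma(v)-\gamma(0)}{v^2}\,dv.\tag{24}
$$

A negative shift at small amplitude therefore signals a damping that rises with amplitude, as in a superfluid.

At unitarity we use $\mathrm P\!\int_{-1}^1\sqrt{1-u^2}\,(u^2-w^2)^{-1}du=-\pi$ for $0<|w|<1$. It gives $X=1+4w^2/c_0^2-8w^4/c_0^4$, and Eq. (19) becomes

$$
\frac{\delta\omega}\Omega=-\frac92\Big(\frac{\bar V}\mu\Big)^2\Big(1-\frac{9v^2}{4c_0^2}\Big),\qquad v<c_0.\tag{25}
$$

The shift changes sign at $A=2R_y/(3\sqrt3)$, where $R_y$ is the Thomas-Fermi radius. This ratio does not depend on $\xi$.

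**Comparison with experiment.** In Ref. [5], $k_F\sigma\approx2.9$, so the finite grain size matters. In the Supplementary Material we keep the full $k$ dependence in Eq. (15) for the two ends of the crossover at zero temperature. The published parameters give

$$
\frac\gamma\Omega\approx470\Big(\frac{\bar V}{E_F}\Big)^2\ \ \text{(ideal Fermi gas)},\qquad
\frac\gamma\Omega\gtrsim1000\Big(\frac{\bar V}{E_F}\Big)^2\ \ \text{(molecular BEC)},\tag{26}
$$

where $\bar V$ is the potential per atom. Extrapolated to $\gamma=\Omega$, these laws give $\bar V/E_F\approx4.6\%$ and $\bar V/E_F\lesssim3.2\%$. The experiment reached the overdamped regime near $4\%$, and found the BEC to be the most strongly damped.

The extrapolation and the neglect of temperature make this a comparison of magnitudes. It indicates that strong interactions are not needed to explain the size of the damping. The large prefactor is essentially the cloud radius in units of the grain size, $v_F/(\Omega\sigma)\approx350$, which a six-particle simulation does not reproduce. We cannot account for the weak damping in the noninteracting simulation of Ref. [5], since Eq. (1) applies to its separable potential as well.

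We also do not explain the measured frequency shift. At $\bar V/k_B\approx9$ nK, about the strongest disorder at which a frequency was extracted, Eq. (25) gives a decrease of at most $0.3\%$. The fourth-order scale $(\gamma/\Omega)^2$ is about $1\%$ there. This suggests that the observed shift arises beyond the order treated here.

## VI. Conclusion

At leading order in the disorder, the equilibrium state of a trapped gas fixes the total damping of its dipole mode. The excitation spectrum decides only at which amplitudes this damping occurs. A gas that is protected by superfluidity at small amplitude must dissipate more at larger amplitude than a normal gas with the same static response.

Equations (20) and (21) can be tested by recording the first turning point as a function of the release amplitude, with no fitted parameter. Conversely, Eq. (1) turns such a scan into a measurement of the static response on the scale of the disorder grains. The fourth-order terms, and with them the percent-level frequency shift, remain open.

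## Supplementary Material

### 1. Parameters

We take from Ref. [5] the values $N=10^6$, $E_F/k_B=600$ nK and $\sigma=0.75\ \mu$m, transverse trap frequencies of 195 Hz and 129 Hz, and the following settings.

| | BEC side | BCS side |
|---|---|---|
| $\Omega/2\pi$ (Hz) | 22.6 | 24.5 |
| $A$ ($\mu$m) | 78 | 72 |
| $v=\Omega A$ (mm/s) | 11.1 | 11.1 |

It follows that $v_F=40.7$ mm/s and $k_F\sigma=2.89$. Under the weight $k\,C(d\mathbf k)$, the variable $z=k^2\sigma^2/4$ has the density $2\sqrt{z/\pi}\,e^{-z}$. We write $\langle\cdot\rangle_z$ for the corresponding average and $(\cdot)_+$ for the positive part.

### 2. Ideal Fermi gas

The occupied phase space is a six-dimensional ellipsoid. One velocity component therefore has the distribution $g(w)=\frac{16}{5\pi v_F}(1-w^2/v_F^2)_+^{5/2}$. The golden rule gives

$$
\operatorname{Im}\chi(k,ku)=\frac{\pi N}{\hbar k}\Big[g\Big(u-\frac{\hbar k}{2m}\Big)-g\Big(u+\frac{\hbar k}{2m}\Big)\Big]\simeq\frac{16Nu}{mv_F^3}\Big(1-\frac{k^2}{4k_F^2}\Big)_+^{3/2}
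$$

for small $u$. Equation (15) gives $\gamma(0)=\pi G\rho(0)/8$, so that

$$
\gamma(0)=\sqrt\pi\,\frac{v_F}\sigma\Big(\frac{\bar V}{E_F}\Big)^2\Big\langle\Big(1-\frac z{k_F^2\sigma^2}\Big)_+^{3/2}\Big\rangle_z.
$$

The average is approximately $1-\frac94(k_F\sigma)^{-2}+\frac{45}{32}(k_F\sigma)^{-4}=0.75$. With $v_F/(\Omega\sigma)=353$, this gives the first estimate in Eq. (26). Corrections from the finite amplitude are of relative order $v^2/v_F^2\approx0.07$.

### 3. Molecular condensate

In Bogoliubov theory, one mode with $u^2=c_0^2(1-r^2)+(\hbar k/4m)^2$ exhausts the local $f$-sum rule. Since $h(z)\ge z$ on $[0,1]$, Eq. (15) gives

$$
\gamma\ge\frac1{m^2v^3}\int C(d\mathbf k)\,k\,\phi_k,
$$

where $\phi_k$ is the fraction of atoms with $u<v$.

In the Thomas-Fermi profile, $w=1-r^2$ has the distribution $\frac{15}4w\sqrt{1-w}$. For $v<c_0$, we have $\sqrt{1-w}\ge\sqrt{1-v^2/c_0^2}$ wherever $u<v$. Integrating over $w$ and using $mc_0^2=\mu$ gives

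$$
\frac\gamma\Omega\ge\frac{15\sqrt\pi}8\,\frac A\sigma\Big(\frac{\bar V}\mu\Big)^2\sqrt{1-\frac{v^2}{c_0^2}}\;\Big\langle\Big(1-\frac z{z_0}\Big)_+^2\Big\rangle_z,\qquad z_0=\Big(\frac{2mv\sigma}\hbar\Big)^2.
$$

We use $a=4510\,a_0$ and the dimer scattering length $0.6a$ [24]. The Thomas-Fermi chemical potential per atom is then $\mu/k_B=162$ nK, and $c_0=15$ mm/s.

In terms of the regularized lower incomplete gamma function $\mathsf P$, the average at $z_0=2.48$ is

$$
\mathsf P(\tfrac32,z_0)-\frac3{z_0}\mathsf P(\tfrac52,z_0)+\frac{15}{4z_0^2}\mathsf P(\tfrac72,z_0)=0.825-0.700+0.204\approx0.33.
$$

This gives the second estimate in Eq. (26). Bogoliubov theory is only approximate at $(k_Fa)^{-1}=1.1$, so the inequality is a bound within that model.
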